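\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{discussion}[thm]{Discussion}
\newtheorem*{conjT}{\normalfont\bfseries Conjecture~(T)}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\renewcommand{\theenumi}{\alph{enumi}}

\title{Tur\'an Bounds for the Multiplicity of Quadratic Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the largest possible multiplicity of a quadratic monomial ideal of
height $c$ and regularity $r$ in two cases: when $r\le 2$, where our bound
holds for every commutative Koszul algebra, and for every $r$ once $c$ is
large in terms of $r$ and the dimension. The answer is the number of
cliques in a Tur\'an graph. For large $c$ it is smaller, by a factor
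exponential in $r$, than what the Herzog-Huneke-Srinivasan bound gives in
terms of $c$ and $r$, and we classify the ideals that attain it. In the
same ranges we obtain sharp bounds on the Hilbert function and the number
of generators, and extend Eckhoff's upper bound theorem for boxes to flag
Leray complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\Bbbk[V]$ be a standard graded polynomial ring over a field, on a
set $V$ of $n$ variables. Let $I\neq 0$ be an ideal generated by quadrics,
and put $A=R/I$. Throughout,
\[
c=\height I,\qquad d=\dim A=n-c,\qquad r=\reg A,
\]
and $e(A)$ is the multiplicity of $A$. If $M_l$ is the largest shift in
step $l$ of the minimal free resolution of $A$, then
\[
e(A)\le \frac{M_1M_2\cdots M_c}{c!}.
\]
This inequality was conjectured by
Herzog-Huneke-Srinivasan~\cite{HS}, proved by Kummini~\cite{Ku} for edge
ideals of bipartite graphs, and established in general by
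Eisenbud-Schreyer~\cite{ES} and Boij-S\"oderberg~\cite{BS}. For a quadratic
monomial ideal we have $M_l\le\min\{2l,l+r\}$, so that
\begin{equation}\label{eq:HHS}
e(A)\le 2^r\binom{c+r}{r}\Big/\binom{2r}{r}.
\end{equation}
For Cohen-Macaulay bipartite graphs the two bounds coincide, and Kummini
showed that they are never attained when
$1<r<c$~\cite[Section~5]{Ku}. This leaves the question of what the largest
multiplicity actually is.

Write $c=c_1+\cdots+c_r$, where the integers $c_i$ differ by at most one,
and define $t_k(c,r)$ by
\[
\sum_{k\ge0} t_k(c,r)z^k=\prod_{i=1}^r(1+c_iz).
\]
Thus $t_k(c,r)$ counts the $k$-cliques of the Tur\'an graph with $c$
vertices and $r$ parts. We may take $\Bbbk$ to be infinite. Let
$\theta_1,\dots,\theta_d$ be general linear forms, and set
\[
B=A/(\theta_1,\dots,\theta_d),\qquad b_k=\dim_\Bbbk B_k.
\]
When $A$ is Cohen-Macaulay, $(b_k)$ is its $h$-vector. The natural answer
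to our question is the following.

\begin{conjT}
If $I$ is generated by quadratic monomials, then $b_k\le t_k(c,r)$ for all
$k$.
\end{conjT}

By Lemma~\ref{lem:basic}, these inequalities imply that
\begin{equation}\label{eq:T}
e(A)\le (c_1+1)(c_2+1)\cdots(c_r+1),
\end{equation}
that the Hilbert series of $A$ is coefficientwise at most
$\prod_i(1+c_iz)/(1-z)^d$, and that $I$ has at least
$\sum_i\binom{c_i+1}{2}$ minimal generators. All three bounds are attained
by $\mathfrak p_1^2+\cdots+\mathfrak p_r^2$, where the $\mathfrak p_i$ are
generated by disjoint sets of $c_i$ variables. They are also attained by
the edge ideal of the disjoint union of the complete graphs $K_{c_i+1}$.
As $c\to\infty$, the ratio of the bound \eqref{eq:HHS} to the bound
\eqref{eq:T} tends to $(2r)^r\,r!/(2r)!$, which grows like
$(1.359\ldots)^r/\sqrt2$.

When $d=0$, Conjecture~(T) is Zykov's extension of Tur\'an's
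theorem~\cite{Zy}. The inequality \eqref{eq:T} holds for Stanley-Reisner
rings of nerves of axis-parallel boxes in $\mathbb R^r$, by a theorem of
Eckhoff~\cite{Ec}. Extending theorems of this kind to Leray complexes is
among the problems posed by B\'ar\'any-Kalai~\cite{BK}, and we claim no
priority for the conjecture. Weigel~\cite[Question~2]{We} asked, in Koszul
dual form, whether Tur\'an's inequality holds for finite-dimensional Koszul
algebras.

Quadratic monomial quotients are Koszul~\cite{Fr75}, so our first theorem
proves Conjecture~(T) for $r\le2$.

\begin{thm}\label{thm:two}
Suppose that $A$ is Koszul and $r\le2$. Then $b_k\le t_k(c,r)$ for all $k$.
In particular, $e(A)\le\lfloor (c+2)^2/4\rfloor$.
\end{thm}

For Cohen-Macaulay rings this follows from~\cite[Corollary~2.12]{We}. The
new point is that no assumption on the depth is needed. Our main result
treats every regularity.

\begin{thm}\label{thm:main}
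For all $d\ge0$ and $r\ge1$ there is an integer $c_0(d,r)$ with the
following property. Over any field, if $I$ is generated by quadratic
monomials, $\dim A=d$, $\reg A=r$ and $c\ge c_0(d,r)$, then
$b_k\le t_k(c,r)$ for all $k$. In particular, \eqref{eq:T} holds.
\end{thm}

Square-free ideals satisfy $r\le d$. Hence, in each dimension,
Conjecture~(T) holds for the edge ideals of all but finitely many graphs.
We also determine the extremal ideals.

\begin{thm}\label{thm:equality}
Under the hypotheses of Theorem~\ref{thm:main}, equality holds in
\eqref{eq:T} if and only if $I=I_1+\cdots+I_r$, where the $I_i$ are
quadratic monomial ideals in disjoint sets of variables, and $R/I_i$ is
Cohen-Macaulay of codimension $c_i$ and regularity $1$.
\end{thm}

The \emph{Leray number} of a simplicial complex over $\Bbbk$ is the least
$r$ such that no induced subcomplex has reduced homology in dimension $r$
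or higher. By Hochster's formula, it equals the regularity of the
Stanley-Reisner ring.

\begin{cor}\label{cor:faces}
Let $\Delta$ be a $(d-1)$-dimensional flag complex with $c+d$ vertices and
Leray number $r\ge1$. Suppose that $r\le2$ or $c\ge c_0(d,r)$. Then the
number of $k$-element faces of $\Delta$ is at most the coefficient of $z^k$
in
\[
(1+z)^{d-r}\prod_{i=1}^r\bigl(1+(c_i+1)z\bigr).
\]
\end{cor}

This is Eckhoff's bound for boxes, and it is sharp. Without the flag
hypothesis, the sharp bounds are due to Kalai~\cite{Ka}.

We do not prove Conjecture~(T) in full. It remains open for $r\ge3$ and
$c<c_0(d,r)$, and we give no estimate for $c_0$. Note also that
\eqref{eq:T} uses only $c$ and $r$. For a particular ideal with small
shifts, the Herzog-Huneke-Srinivasan bound may be the better one.

Section~\ref{sec:prelim} collects the tools we need. In
Section~\ref{sec:two} we prove Theorem~\ref{thm:two} by an argument of
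Golod-Shafarevich type. Section~\ref{sec:reduction} reduces
Theorem~\ref{thm:main} to a class of ideals that we call layered. It uses
the stability method, which Adamaszek-Hladk\'y~\cite{AH} applied to large
flag manifolds, and a count in the style of
Lov\'asz-Simonovits~\cite{LS}. Section~\ref{sec:layered} proves the exact
bound for layered ideals, and Section~\ref{sec:equality} contains the
proofs of Theorem~\ref{thm:equality} and Corollary~\ref{cor:faces}.

\section{Preliminary Remarks}\label{sec:prelim}

Put $P=\Bbbk[\theta_1,\dots,\theta_d]$, so that $A$ is a finite $P$-module.
Note that $b_0=1$ and $b_1=c$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $M$ is a finitely generated graded $A$-module, then
$\tor^P_q(M,\Bbbk)_m=0$ for $m>q+\reg M$. In particular, $b_k=0$ for $k>r$.
\item The Hilbert series of $A$ is coefficientwise at most
$\sum_kb_kz^k/(1-z)^d$.
\item $e(A)\le\sum_kb_k$, with equality if and only if $A$ is
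Cohen-Macaulay.
\item $I$ has at least $\binom{c+1}2-b_2$ minimal generators, and exactly
this many if $A$ is Cohen-Macaulay.
\end{enumerate}
\end{lemma}

\begin{proof}
The local cohomology of $M$ is the same over $P$ and over $R$, hence so is
its regularity. This gives (a). A homogeneous basis of $B$ lifts to a
minimal generating set of $A$ over $P$, which gives (b). The rank of $A$
over $P$ is $e(A)$, and $A$ is Cohen-Macaulay exactly when it is free over
$P$. This gives (c). Finally, $B$ is the quotient of a polynomial ring in
$c$ variables by the images of the generators of $I$. If $A$ is
Cohen-Macaulay, these images are still minimal generators. This gives (d).
\end{proof}

\begin{discussion}
Suppose that $I$ is generated by quadratic monomials. Call two variables
$x,y$, possibly equal, \emph{compatible} if $xy\notin I$. For
$W\subseteq V$ let $A_W=\Bbbk[W]/(I\cap\Bbbk[W])$, which is a quotient of
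$A$. Call $W$ \emph{free} if $I\cap\Bbbk[W]=0$, or equivalently if
$\reg A_W=0$. The largest free sets have $d$ elements.

The minimal resolution of $A_W$ is obtained from that of $A$ by keeping the
multidegrees supported in $W$. Therefore
\[
\reg A_W\le\reg A_{W'}\qquad\text{for } W\subseteq W'.
\]
See \cite[Lemma~2.3]{Ku} for the square-free case; the general case follows
by polarization.
\end{discussion}

The next two lemmas concern quadratic monomial ideals.

\begin{lemma}\label{lem:drop}
Let $W,Z_1,\dots,Z_m$ be disjoint subsets of $W'\subseteq V$. Suppose that
variables from different ones of these sets are always compatible, and that
no $Z_i$ is free. Then $\reg A_W\le\reg A_{W'}-m$.
\end{lemma}

\begin{proof}
The ring associated with $W\cup Z_1\cup\dots\cup Z_m$ is
$A_W\otimes A_{Z_1}\otimes\dots\otimes A_{Z_m}$. Its regularity is the sum
of the regularities of the factors, and $\reg A_{Z_i}\ge1$.
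\end{proof}

\begin{lemma}\label{lem:order}
Suppose that $\reg A_W\le1$, and let $F\subseteq W$ be free. Then $W$ has a
linear order, beginning with $F$, such that
\[
Q(y)=\{x\in W: x\le y,\ xy\notin I\}
\]
is free for every $y\in W$.
\end{lemma}

\begin{proof}
Let $W_0=\{x\in W:x^2\notin I\}$. Since $\reg A_{W_0}\le1$, the graph of
compatible pairs on $W_0$ is chordal~\cite{Fr90}. A chordal graph that is
not complete has two non-adjacent vertices whose neighbourhoods are
cliques~\cite{Di}. Hence, as long as a vertex outside the clique $F$
remains, we can delete such a vertex whose neighbourhood is a clique.
Reversing the order of deletion gives the required order on $W_0$.

Place $W\setminus W_0$ last. If $y^2\in I$, then $y\notin Q(y)$, and
Lemma~\ref{lem:drop} with $Z_1=\{y\}$ gives $\reg A_{Q(y)}=0$.
\end{proof}

We will use the following stability theorem.

\begin{thm}[Ma-Qiu~\cite{MQ}]\label{thm:MQ}
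Fix $2\le j\le r$ and a graph $L$ of chromatic number $r+1$. Suppose that a
graph on $n$ vertices has no subgraph isomorphic to $L$ and has at least
$t_j(n,r)-o(n^j)$ cliques of size $j$. Then it can be obtained from the
$r$-partite Tur\'an graph by adding and deleting $o(n^2)$ edges.
\end{thm}

Let $\sigma_k$ denote the $k$th elementary symmetric function. For
non-negative integers $m_1,\dots,m_r$ with sum $m$ we have
$\sigma_k(m_1,\dots,m_r)\le t_k(m,r)$. For $k=2$, equality forces the $m_i$
to differ by at most one. We need one further numerical fact.

\begin{lemma}\label{lem:numerical}
Let $2\le j\le r$, let $a_1,\dots,a_r\in[0,1]$, and let $i\ne i'$. Then
\[
\sigma_{j-1}(a_1,\dots,a_r)-\binom{r-1}{j-2}a_1\cdots a_r
\le\binom{r-1}{j-1}-(1-a_i)(1-a_{i'}).
\]
\end{lemma}

\begin{proof}
Both sides are affine in each $a_l$, so we may assume that every $a_l$ is
$0$ or $1$. If at most one of them is $0$, both sides equal
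$\binom{r-1}{j-1}$. Otherwise the left side is at most
$\binom{r-2}{j-1}=\binom{r-1}{j-1}-\binom{r-2}{j-2}\le\binom{r-1}{j-1}-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

In this section $A$ is Koszul, and $I$ need not be a monomial ideal. The
ring $B$ need not be Koszul. The next proposition replaces that property.

\begin{propn}\label{prop:tor}
$\tor_p^A(B,\Bbbk)_m=0$ whenever $m\ge p+r$.
\end{propn}

\begin{proof}
Let $K$ be the Koszul complex of $\theta_1,\dots,\theta_d$ over $A$. Its
homology $H_q=\tor_q^P(A,\Bbbk)$ vanishes in degrees greater than $q+r$, by
Lemma~\ref{lem:basic}(a), and $H_0=B$. Consider the spectral sequence
\[
E^2_{p,q}=\tor_p^A(H_q,\Bbbk)\ \Longrightarrow\ H_{p+q}(K\otimes_A\Bbbk).
\]
Since $\Bbbk$ has a linear resolution over $A$, the term $E^2_{p,q}$
vanishes in internal degrees greater than $p+q+r$.

No differential enters $E_{p,0}$. Those leaving it land in terms of total
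degree $p-1$, so they are zero in internal degree $m\ge p+r$. Hence
$(E^2_{p,0})_m=(E^\infty_{p,0})_m$, which is a subquotient of
$H_p(K\otimes_A\Bbbk)_m$. This is zero, because $K_p\otimes_A\Bbbk$ lies in
degree $p$ and $m>p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have $b_0=1$, $b_1=c$, and $b_k=0$ for $k>r$. So we may assume that
$r=2$ and $b_2>0$, and we must show that $4b_2\le c^2$.

Let $A^!$ be the quadratic dual of $A$. It is the tensor algebra on
$A_1^*$ modulo the subspace $A_2^*\subseteq A_1^*\otimes A_1^*$. Put
\[
W=B_1^*\subseteq A_1^*,\qquad Z=B_2^*\subseteq A_2^*\cap(W\otimes W).
\]
The minimal resolution of $\Bbbk$ over $A$ has terms $A\otimes(A^!_p)^*$;
see \cite[Chapter~2]{PP}. Since $B_3=0$, it follows that
$\tor_p^A(B,\Bbbk)_{p+2}$ is dual to the kernel of
\[
Z\otimes A^!_p\longrightarrow W\otimes A^!_{p+1},\qquad
\Bigl(\sum w_i\otimes w_i'\Bigr)\otimes u\longmapsto\sum w_i\otimes w_i'u.
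\]
By Proposition~\ref{prop:tor}, this map is injective for every $p\ge0$.

Let $W^p\subseteq A^!_p$ be the span of all products of $p$ elements of
$W$, and let $u_p=\dim W^p$. In the sequence
\[
Z\otimes W^p\longrightarrow W\otimes W^{p+1}\longrightarrow W^{p+2}
\]
the first map is injective and the second is surjective. The composite is
zero, because $Z$ consists of relations of $A^!$. Therefore
\[
u_{p+2}+b_2u_p\le c\,u_{p+1}\qquad(p\ge0).
\]
Since $u_0=1$ and $b_2>0$, induction shows that every $u_p$ is positive.
The ratios $\rho_p=u_{p+1}/u_p$ then satisfy
\[
\rho_{p+1}\le c-\frac{b_2}{\rho_p}\le\rho_p+c-2\sqrt{b_2}.
\]
They stay positive for all $p$, so $c\ge2\sqrt{b_2}$.
\end{proof}

\section{Reduction to the Layered Case of
Theorem~\ref{thm:main}}\label{sec:reduction}

From now on $I$ is generated by quadratic monomials. Write
$[r]=\{1,\dots,r\}$. We say that $I$ is \emph{layered} if there is a
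partition $V=F\sqcup U_1\sqcup\dots\sqcup U_r$ with $|F|=d$ such that
\begin{equation}\label{eq:layered}
\reg A_{F\cup U_S}\le|S|\quad\text{for all }S\subseteq[r],
\qquad\text{where }U_S=\bigcup_{i\in S}U_i.
\end{equation}
The aim of this section is the following.

\begin{propn}\label{prop:reduction}
For all $d\ge0$ and $r\ge2$ there is an integer $c_0(d,r)$ such that, if
$c\ge c_0(d,r)$ and $b_j\ge t_j(c,r)$ for some $2\le j\le r$, then $I$ is
layered.
\end{propn}

\begin{discussion}[Set-up]\label{disc:setup}
Fix $d$, $r$ and $j$. Consider a sequence of ideals, over arbitrary
infinite fields, with $n\to\infty$ and $b_j\ge t_j(c,r)$. It suffices to
show that all but finitely many of them are layered. Asymptotic notation
refers to this sequence. Put
\[
D=n/r,\qquad \beta=\binom{r-1}{j-2},\qquad t(m)=t_j(m,r).
\]
For $m=(1+o(1))n$ we have
\begin{equation}\label{eq:increment}
t(m+1)-t(m)=\Bigl(\binom{r-1}{j-1}+o(1)\Bigr)D^{j-1}.
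\end{equation}
A monomial is \emph{standard} if it is not in $I$. Let $N_k(W)$ be the
number of standard monomials of degree $k$ in the variables $W$.

Let $H$ be the graph on $V$ that joins distinct compatible variables. No
set of $d+1$ variables is free. So, by Lemma~\ref{lem:drop}, $H$ does not
contain the complete $(r+1)$-partite graph with parts of size $d+1$. The
number of $j$-cliques of $H$ is
\[
N_j(V)-O(n^{j-1})\ge b_j-O(n^{j-1})\ge t(n)-O(n^{j-1}).
\]
Thus Theorem~\ref{thm:MQ} applies to $H$.

Choose a partition $V=V_1\sqcup\dots\sqcup V_r$ with as few edges of $H$
inside the parts as possible. We use the following terms.
\begin{itemize}
\item A \emph{missing pair} is a generator $xy$ of $I$ with $x$ and $y$ in
different parts.
\item An \emph{inner monomial} is a standard monomial $xy$ with $x$ and $y$
in the same part; here $x=y$ is allowed.
\item A monomial is \emph{transversal} if it is a product of variables from
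distinct parts.
\end{itemize}
By Theorem~\ref{thm:MQ}, there are $o(n^2)$ inner monomials, and
$t_2(n,r)-o(n^2)$ edges of $H$ join different parts. Hence
$|V_i|=(1+o(1))D$ for all $i$, and there are $o(n^2)$ missing pairs. By the
choice of the partition, a vertex of $H$ has at least as many neighbours in
any other part as in its own.
\end{discussion}

\begin{lemma}\label{lem:estimates}
We have
\[
N_{r+1}(V)\le(d+o(1))D^r\qquad\text{and}\qquad
N_j(V)\ge t(n)+(d\beta-o(1))D^{j-1}.
\]
\end{lemma}

\begin{proof}
A standard monomial is either transversal or divisible by an inner
monomial. Hence $b_r\le N_r(V)\le(1+o(1))D^r$. By
Lemma~\ref{lem:basic}(a) and (b), $N_{r+1}(V)\le d\,b_r+O(n^{r-1})$. This
proves the first estimate.

For the second, choose distinct variables $p_{a,i}\in V_i$, for
$1\le a\le d$ and $i\in[r]$, each lying in $o(n)$ missing pairs. Put
$\theta'_a=\sum_ip_{a,i}$. Let $\mathcal T$ be the set of standard
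transversal monomials of degree $j-1$ none of whose variables equals, or
forms a missing pair with, some $p_{a,i}$. Then
\[
|\mathcal T|=\Bigl(\binom r{j-1}-o(1)\Bigr)D^{j-1}.
\]
Every $m\in\mathcal T$ avoids some part $V_i$. Then $p_{a,i}m$ is standard,
so $\theta'_am\ne0$ in $A$. Different pairs $(a,m)$ give elements
$\theta'_am$ with no monomial in common. So the ideal
$(\theta'_1,\dots,\theta'_d)A$ has dimension at least $d|\mathcal T|$ in
degree $j$. By semicontinuity the same holds for general linear forms, and
therefore
\[
N_j(V)\ge b_j+d|\mathcal T|\ge t(n-d)+d|\mathcal T|.
\]
Now use \eqref{eq:increment} and $\binom r{j-1}-\binom{r-1}{j-1}=\beta$.
\end{proof}

We next improve the number of missing pairs from $o(n^2)$ to $o(n)$.

\begin{lemma}\label{lem:linear}
There are $o(n)$ missing pairs and at least $(d-o(1))D$ inner monomials.
\end{lemma}

\begin{proof}
For $W\subseteq V$ define
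\[
\Phi(W)=N_j(W)-t(|W|)-\beta D^{j-r-1}N_{r+1}(W).
\]
Lemma~\ref{lem:estimates} gives
\begin{equation}\label{eq:PhiV}
\Phi(V)\ge-o(n^{j-1}).
\end{equation}
Let $\lambda(x)n$ be the number of missing pairs containing $x$. Fix
$0<\eta<1/(4r)$; error terms may now depend on $\eta$. Put
$X=\{x:\lambda(x)>\eta\}$ and $W=V\setminus X$. Then $|X|=o(n)$.

\emph{Step 1: removing $X$.} Let $x\in X$, and let $a_i$ be the proportion
of $V_i$ that is compatible with $x$. The following two estimates are
uniform in $x$.
\begin{itemize}
\item At most $(\sigma_{j-1}(a_1,\dots,a_r)+o(1))D^{j-1}$ standard
monomials of degree $j$ are divisible by $x$. This is because only
$o(n^{j-1})$ standard monomials of degree $j-1$ are not transversal.
\item At least $(a_1\cdots a_r-o(1))D^r$ standard monomials have the form
$xm$, with $m$ transversal of degree $r$ in the variables $W$. This is
because $|X|=o(n)$ and there are $o(n^2)$ missing pairs.
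\end{itemize}
The monomials $xm$ in the second estimate are distinct for distinct
$x\in X$.

Say $x\in V_i$. Some other part $V_{i'}$ contains at least
$\lambda(x)n/(r-1)$ variables incompatible with $x$, so
$1-a_{i'}\ge\lambda(x)-o(1)$. The choice of the partition gives
$a_i\le a_{i'}+o(1)$. Hence
\[
(1-a_i)(1-a_{i'})\ge\lambda(x)^2-o(1).
\]
Sum the two estimates over $X$, and apply Lemma~\ref{lem:numerical} and
\eqref{eq:increment}. This gives
\[
\Phi(V)-\Phi(W)\le\sum_{x\in X}\bigl(-\lambda(x)^2+o(1)\bigr)D^{j-1}.
\]
Since $\lambda(x)>\eta$ on $X$, for large $n$ we obtain
\begin{equation}\label{eq:stepone}
\Phi(V)\le\Phi(W)-\tfrac12D^{j-1}\sum_{x\in X}\lambda(x)^2.
\end{equation}

\emph{Step 2: counting in $W$.} Let $\iota$ and $\mu$ be the numbers of
inner monomials and of missing pairs in the variables $W$. Let $xy$ be one
of these inner monomials. At most $2\eta n=2r\eta D$ variables form a
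missing pair with $x$ or $y$. So there are at least
$(1-2r\eta-o(1))D^{r-1}$ ways to multiply $xy$ by one variable of $W$ from
each other part and obtain a standard monomial. The product determines
$xy$, so
\begin{equation}\label{eq:lower}
N_{r+1}(W)\ge\iota\,(1-2r\eta-o(1))D^{r-1}.
\end{equation}
By Lemma~\ref{lem:estimates}, it follows that $\iota\le(2d+o(1))D$.

We divide the standard monomials of degree $j$ in $W$ into three classes.
\begin{itemize}
\item \emph{Transversal monomials.} A missing pair divides at least
$(1-o(1))D^{j-2}$ transversal monomials of degree $j$, and such a monomial
is divisible by at most $\binom j2$ missing pairs. So, for large $n$, this
class has at most $t(|W|)-\mu D^{j-2}/j^2$ members.
\item \emph{Monomials of degree two in one part and at most one in the
others.} There are at most $\iota(\beta+o(1))D^{j-2}$ of these.
\item \emph{All others.} Each is divisible by two inner monomials from
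different parts, or by a standard cubic monomial within one part. A graph
with $O(n)$ edges has $O(n^{3/2})$ triangles, so there are $O(n^{3/2})$
such cubics. Hence this class has $O(n^{j-3/2})$ members.
\end{itemize}
Altogether,
\begin{equation}\label{eq:upper}
N_j(W)\le t(|W|)-\frac{\mu D^{j-2}}{j^2}+\iota\beta D^{j-2}+o(n^{j-1}).
\end{equation}
With \eqref{eq:lower} and the bound on $\iota$, this gives
\begin{equation}\label{eq:steptwo}
\Phi(W)\le-\frac{\mu D^{j-2}}{j^2}+(4rd\beta\eta+o(1))D^{j-1}.
\end{equation}

\emph{Step 3: conclusion.} Combining \eqref{eq:PhiV}, \eqref{eq:stepone}
and \eqref{eq:steptwo}, we get
\begin{equation}\label{eq:combined}
\frac12\sum_{x\in X}\lambda(x)^2+\frac{\mu}{j^2D}\le4rd\beta\eta+o(1).
\end{equation}
Thus every $x\in V$ has $\lambda(x)\le\eta$ or
$\lambda(x)^2\le8rd\beta\eta+o(1)$. As $\eta$ is arbitrarily small,
$\max_x\lambda(x)\to0$.

Consequently, for each fixed $\eta$, we have $W=V$ for large $n$. Then
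$\mu$ and $\iota$ count all missing pairs and all inner monomials. Letting
$\eta\to0$ in \eqref{eq:combined} gives $\mu=o(n)$. Comparing
\eqref{eq:upper} with Lemma~\ref{lem:estimates} gives
$\iota\ge(d-o(1))D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $Y$ be the set of variables that occur in missing pairs, and call the
other variables \emph{clean}. A clean variable is compatible with every
variable in the other parts. By Lemma~\ref{lem:linear}, $|Y|=o(n)$.

For large $n$, each part has more than $d$ clean variables, and these form
a set that is not free. Applying Lemma~\ref{lem:drop} to these sets in the
parts other than $V_i$, we see that $\reg A_{V_i}\le1$. Order each $V_i$ as
in Lemma~\ref{lem:order}, starting from the empty free set. The number of
inner monomials is then $\sum_{y\in V}|Q(y)|$, and $|Q(y)|\le d$ for all
$y$.

Call a free set $Q\subseteq V_i$ \emph{anchored} if there is a non-free set
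$Z$ of clean variables of $V_i$, each compatible with every variable of
$Q\cap Y$. The empty set is anchored. We claim that $Q(y)$ is anchored for
all but $o(n)$ variables $y$.

To see this, group the clean variables $y\in V_i$ according to the set
$Q(y)\cap Y$. If this set is non-empty and $z$ is its last element, then it
is contained in $Q(z)$. So there are at most $1+2^d|Y|$ groups. A group
with more than $d$ members is not free, and it can serve as $Z$ for each of
its members. Hence at most $|Y|+d(1+2^d|Y|)=o(n)$ variables of $V_i$ are
exceptions, proving the claim.

Let $Q_i\subseteq V_i$ be an anchored set of the largest size, and let
$Z_i$ be a corresponding set $Z$. By the claim and Lemma~\ref{lem:linear},
\[
(d-o(1))D\le\sum_{y\in V}|Q(y)|\le\sum_{i=1}^r|Q_i|\,|V_i|+o(n).
\]
The $|Q_i|$ are integers, so $\sum_i|Q_i|\ge d$ for large $n$. Put
\[
F=Q_1\cup\dots\cup Q_r,\qquad U_i=V_i\setminus Q_i.
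\]

Let $S\subseteq[r]$. For $i\notin S$, a clean variable of $Q_i$ is
compatible with every variable of $F\cup U_S$, itself included. Deleting
these variables therefore does not change the regularity. What remains is
\[
W=\bigcup_{i\in S}V_i\ \cup\ \bigcup_{i\notin S}(Q_i\cap Y).
\]
The set $W$ and the sets $Z_i$ with $i\notin S$ satisfy the hypotheses of
Lemma~\ref{lem:drop}. Hence
\[
\reg A_{F\cup U_S}=\reg A_W\le r-(r-|S|)=|S|.
\]
For $S=\emptyset$ this says that $F$ is free. So $|F|\le d$, and thus
$|F|=d$. Therefore $I$ is layered.
\end{proof}

\section{Layered Ideals}\label{sec:layered}

For layered ideals the bound is exact, with no assumption on $c$. The proof
estimates regularity by a Mayer-Vietoris argument, as
Kalai-Meshulam~\cite{KM} do for unions of Leray complexes.

\begin{propn}\label{prop:layered}
Suppose that $V=F\sqcup U_1\sqcup\dots\sqcup U_r$ satisfies
\eqref{eq:layered}. Then $B_k$ is spanned by the products of $k$ variables
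taken from $k$ distinct sets $U_i$. In particular,
$b_k\le\sigma_k(|U_1|,\dots,|U_r|)$.
\end{propn}

\begin{proof}
Define the \emph{type} of a monomial to be the set of $i\in[r]$ such that
it is divisible by a variable of $U_i$. Let $\mathcal S$ be a family of
subsets of $[r]$ that is closed under taking subsets. The standard
monomials whose type is not in $\mathcal S$ span an ideal of $A$; let
$A(\mathcal S)$ be the quotient. For the family $2^S$ of all subsets of $S$
we have $A(2^S)=A_{F\cup U_S}$. Let $L_S$ be the ideal of this ring spanned
by the standard monomials of type exactly $S$.

If $S$ is a maximal member of $\mathcal S$, there is an exact sequence of
$A$-modules
\begin{equation}\label{eq:sequence}
0\longrightarrow L_S\longrightarrow A(\mathcal S)\longrightarrow
A(\mathcal S\setminus\{S\})\longrightarrow0.
\end{equation}
Indeed, on both $A(\mathcal S)$ and $A(2^S)$, a variable of $U_i$ with
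$i\notin S$ annihilates the monomials of type $S$. Using
\eqref{eq:sequence} repeatedly, we obtain
\begin{equation}\label{eq:filtration}
\reg A(\mathcal S)\le\max_{S\in\mathcal S}\reg L_S.
\end{equation}

We show by induction on $|S|$ that $\reg L_S\le|S|$. For $S=\emptyset$ we
have $L_S=A_F$, and the claim is part of \eqref{eq:layered}. For
$S\neq\emptyset$, the induction hypothesis and \eqref{eq:filtration} give
$\reg A(2^S\setminus\{S\})\le|S|-1$. Then \eqref{eq:sequence} with
$\mathcal S=2^S$, together with \eqref{eq:layered}, gives
\[
\reg L_S\le\max\{\reg A(2^S),\ \reg A(2^S\setminus\{S\})+1\}\le|S|.
\]

Now let $k\ge1$, and let $\mathcal S$ consist of the subsets of size less
than $k$. By \eqref{eq:filtration}, $\reg A(\mathcal S)\le k-1$. By
Lemma~\ref{lem:basic}(a), the quotient of $A(\mathcal S)$ by
$\theta_1,\dots,\theta_d$ vanishes in degree $k$. So $B_k$ is spanned by
the monomials of degree $k$ whose type has at least $k$ elements. These are
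the products in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}(a), only the degrees $2\le k\le r$ need attention.
For $r=1$ there are none, and we take $c_0(d,1)=1$. For $r\ge2$ take
$c_0(d,r)$ from Proposition~\ref{prop:reduction}.

Suppose that $b_j>t_j(c,r)$ for some $2\le j\le r$. Then $I$ is layered,
and $\sum_i|U_i|=n-d=c$. Proposition~\ref{prop:layered} gives
\[
b_j\le\sigma_j(|U_1|,\dots,|U_r|)\le t_j(c,r),
\]
a contradiction. The bound \eqref{eq:T} now follows from
Lemma~\ref{lem:basic}(c).
\end{proof}

\section{Extremal Ideals and Face Numbers}\label{sec:equality}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
A Cohen-Macaulay quotient of codimension $c_i$ and regularity $1$, defined
by quadrics, has multiplicity $c_i+1$. So the ideals described in the
theorem attain \eqref{eq:T}.

Conversely, suppose that equality holds in \eqref{eq:T}. By
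Theorem~\ref{thm:main} and Lemma~\ref{lem:basic}(c), $A$ is Cohen-Macaulay
and $b_k=t_k(c,r)$ for all $k$. This settles the case $r=1$, so let
$r\ge2$. By Proposition~\ref{prop:reduction} with $j=2$, the ideal $I$ is
layered. Proposition~\ref{prop:layered} gives
$t_2(c,r)\le\sigma_2(|U_1|,\dots,|U_r|)$. So, after renumbering,
$|U_i|=c_i$. By Lemma~\ref{lem:basic}(d), the number of minimal generators
of $I$ is
\begin{equation}\label{eq:gens}
\binom{c+1}2-t_2(c,r)=\sum_{i=1}^r\binom{c_i+1}2.
\end{equation}

Order each set $F\cup U_i$ as in Lemma~\ref{lem:order}, beginning with $F$.
Let $y$ be the $m$th element of $U_i$. The number of generators $xy$ of $I$
with $x\in F\cup U_i$ and $x\le y$ is $d+m-|Q(y)|\ge m$. Summing over all
$y$ already accounts for the number in \eqref{eq:gens}. We conclude that
$|Q(y)|=d$ for every $y\notin F$, and that variables from different sets
$U_i$ are compatible.

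Suppose that some $z\in F$ is incompatible with both $u\in U_i$ and
$v\in U_{i'}$, where $i\ne i'$. The set
\[
\bigl(Q(u)\cap U_i\bigr)\cup\bigl(Q(v)\cap U_{i'}\bigr)\cup
\bigl(Q(u)\cap Q(v)\cap F\bigr)
\]
is free. It has $2d-|(Q(u)\cup Q(v))\cap F|$ elements, and this is at least
$d+1$ because $z\notin Q(u)\cup Q(v)$. This is impossible.

Let $I_i$ be generated by the generators of $I$ that involve $U_i$. We have
shown that the $I_i$ involve disjoint sets of variables and have sum $I$.
The ideal $I_i$ defines $A_{F\cup U_i}$, which has dimension $d$ and
regularity at most $1$. So $I_i$ has height $c_i$, and $\reg R/I_i\le1$.
These regularities add up to $r$, so each equals $1$. Finally, each $R/I_i$
is Cohen-Macaulay, because $A$ is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:faces}]
Let $A$ be the Stanley-Reisner ring of $\Delta$. By
Theorems~\ref{thm:two} and~\ref{thm:main}, $b_j\le t_j(c,r)$ for all $j$.
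Let $1\le k\le d$, and let $f$ be the number of $k$-element faces of
$\Delta$.

Let $A'$ be the Stanley-Reisner ring of the complex of faces with at most
$k$ elements. It is a quotient of $A$ of dimension $k$ and multiplicity
$f$. By Hochster's formula its regularity is at most $k$. The arguments for
Lemma~\ref{lem:basic}(a) and (c), applied to $A'$, give
\[
f\le\dim_\Bbbk A'/(\theta_1,\dots,\theta_k)
\le\sum_{m\le k}\dim_\Bbbk\bigl(A/(\theta_1,\dots,\theta_k)\bigr)_m.
\]
A basis of $B$ lifts to a generating set of $A/(\theta_1,\dots,\theta_k)$
over $\Bbbk[\theta_{k+1},\dots,\theta_d]$. This polynomial ring has
$\binom{d-j}{k-j}$ monomials of degree at most $k-j$. Hence
\[
f\le\sum_{j\le k}b_j\binom{d-j}{k-j}
\le\sum_{j\le k}t_j(c,r)\binom{d-j}{k-j}.
\]
The last sum is the coefficient of $z^k$ in
\[
\sum_jt_j(c,r)z^j(1+z)^{d-j}=(1+z)^{d-r}\prod_{i=1}^r\bigl(1+(c_i+1)z\bigr).
\qedhere
\]
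\end{proof}

The bounds of the corollary are attained, for all $k$ at once, by the join
of a simplex on $d-r$ vertices with discrete sets of sizes
$c_1+1,\dots,c_r+1$.

\end{document}
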